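\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}

\newcommand{\eq}{\approx}
\newcommand{\neqq}{\not\approx}
\newcommand{\deq}{\mathrel{\dot\approx}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\id}{\mathit{id}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\mgu}{mgu}
\DeclareMathOperator{\GClos}{GClos}

\begin{document}

\title{Closure redundancy in the superposition calculus:\\
completeness without rewrite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Closure redundancy without rewrite systems}
\institute{}
\maketitle

\begin{abstract}
Closure redundancy lets a superposition prover discard clauses that the
standard criterion obliges it to keep. Duarte and Korovin proved that it
preserves refutational completeness by building a convergent rewrite system
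along an ordering on closures. We give a shorter proof, in which the model is
an algebra determined by a single function on ground terms. The proof needs no
confluence argument and no chain of partial models, and it never compares a
conclusion with a premise. It has one case for each inference rule. It uses two
properties of the closure ordering besides totality and well-foundedness, and
so it applies to every ordering that shares them.
\end{abstract}

\section{Introduction}

Superposition provers rely on simplification, and a redundancy criterion tells
them which simplifications are safe. The standard criterion of Bachmair and
Ganzinger~\cite{BG94} compares ground instances of clauses. Duarte and
Korovin~\cite{DK21} compare \emph{closures}, which also record the clause that
an instance came from. They use this to justify encompassment demodulation and
simplifications for associative-commutative symbols, and in later
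work~\cite{DK22} ground joinability and connectedness. The main theorem
of~\cite{DK21} says that superposition is refutationally complete under closure
redundancy.

Their proof adapts the model construction of~\cite{BG94}. After six lemmas on
the orderings, it builds a rewrite system closure by closure. Three more lemmas
show that the system is convergent and that truth and falsity survive later
stages. A case analysis then produces inferences whose conclusions are shown to
be smaller than their premises, with unit and non-unit clauses treated
separately. Convergent rewrite systems also underlie the handbook proof for
standard redundancy~\cite{NR01} and the recent formalisation~\cite{DTWBT24}.

The constructions closest to ours are those of Waldmann~\cite{W24} and of
Hajdu, Kov\'acs and Voronkov~\cite{HKV25}, made for other redundancy criteria.
They proceed by recursion on terms rather than on clauses. We borrow this idea,
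along with the choice of a least closure for each term~\cite{W24}. The argument
by least counterexample and the treatment of variable positions are
classical~\cite{BG94}. These works still build a rewrite system, whose rules
must be kept from overlapping so that it is confluent. Confluence is likewise
what allows Janota, Rawson and Schulz~\cite{JRS26} to evaluate ground terms in
models of saturated sets of unit equations.

In this paper we define the evaluation directly. Every function $h$ on ground
terms yields an algebra: to apply a function symbol, form the term and then
apply $h$. Equality in this algebra is identity, so there is no congruence or
confluence property to establish. We obtain:
\begin{enumerate}
\item A self-contained proof of the completeness theorem of~\cite{DK21}, with
one lemma on the ordering, one lemma on the model, and three cases.
\item Two conditions on an ordering of closures that suffice for the same
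proof. The standard ordering also meets them.
\end{enumerate}

Section~\ref{sec:prelim} fixes notation and proves the lemma on the ordering.
Section~\ref{sec:model} states and proves the theorem.
Section~\ref{sec:red} discusses other redundancy criteria and two misprints in
the factoring rule of~\cite{DK21}. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Fix a finite signature with at least one constant and no predicate other than
equality, and let $\T$ be its set of ground terms. A \emph{literal} is an
equation $s\eq t$ or a disequation $s\neqq t$. Its two \emph{sides} are
unordered, and $s\deq t$ stands for either polarity. A \emph{clause} is a finite
multiset of literals, and $\bot$ is the empty clause. Interpretations are
algebras in which $\eq$ denotes identity. We write $s\sqsupset t$ if $s$ is an
instance of $t$ but not conversely. Most general unifiers are
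idempotent~\cite{BN98}: if $s\theta=t\theta$, then $\sigma=\mgu(s,t)$ exists and
$\sigma\theta=\theta$.

Let $\succ$ be a reduction ordering (well-founded, and preserved by
substitutions and contexts) that is total on $\T$. A ground term is then greater
than its proper subterms. In the \emph{multiset extension} of an ordering, a
finite multiset decreases when one or more elements are each replaced by
finitely many smaller ones. This extension preserves totality and
well-foundedness~\cite{DM79}. Literals are compared as multisets, with $s\eq t$
read as $\{s,t\}$ and $s\neqq t$ as $\{s,s,t,t\}$.

Suppose that $v\eq w$, with $v\succ w$, is maximal in a ground clause. The
multiset of a literal of that clause can contain neither a term above $v$ nor
two copies of $v$. Hence
\begin{equation}\label{eq:shape}
\text{each literal has both sides below $v$, or is $v\eq w'$ with $w'\preceq w$.}
\end{equation}

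\subsection*{Orderings on closures}

A (ground) \emph{closure} $e\cdot\theta$ pairs a term, literal or clause $e$
with a substitution $\theta$ such that $e\theta$ is ground. It
\emph{represents} $e\theta$, and a clause closure has the truth value of the
clause it represents. We disregard the names of variables and the values of
$\theta$ on variables outside $e$. This convention is implicit in~\cite{DK21}
and explicit in~\cite{W24}. The closures of the clauses in a set $N$ form the
set $\GClos(N)$.

We recall the ordering of~\cite{DK21}. Let $\succ_{tc}$ be any well-order on
term closures such that
\[
s\cdot\theta\succ_{tc}t\cdot\rho
\quad\text{whenever}\quad
s\theta\succ t\rho,\ \text{ or }\ s\theta=t\rho\text{ and }s\sqsupset t.
\]
In particular, $v\cdot\id$ is the greatest closure that represents the ground
term $v$. Put
\begin{align*}
M((s\eq t)\cdot\theta)&=\{s\cdot\theta,\ t\cdot\theta\},\\
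M((s\neqq t)\cdot\theta)&=\{s\cdot\theta,\ s\theta\cdot\id,\
                            t\cdot\theta,\ t\theta\cdot\id\},\\
M_{cc}(C\cdot\theta)&=
\begin{cases}
\{M(L\cdot\theta)\}&\text{if $C$ is the unit clause $\{L\}$,}\\
\{M(L\theta\cdot\id)\mid L\in C\}&\text{otherwise.}
\end{cases}
\end{align*}
The ordering $\succ_{cc}$ compares clause closures by their images under
$M_{cc}$, using the multiset extension of $\succ_{tc}$ taken twice. We write
$\preceq_{cc}$ when equal images are allowed. This is a total preorder, and
every nonempty set of clause closures has a least element, possibly not unique.

\begin{lemma}\label{lem:ord}
Let $C\cdot\theta$ and $D\cdot\rho$ be clause closures.
\begin{enumerate}[(a)]
\item If $\theta'$ differs from $\theta$ only by sending one variable $x$ of $C$
to a smaller ground term, then $C\cdot\theta'\prec_{cc}C\cdot\theta$.
\item Let $v\eq w$, with $v\succ w$, be maximal in $D\rho$. If some literal $K$
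of $C\theta$ has a side above $v$, or is negative and has $v$ as a side, then
$D\cdot\rho\prec_{cc}C\cdot\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each term closure in $M_{cc}(C\cdot\theta)$ comes from a side of a literal
of $C$. It decreases if that side contains $x$, as at least one side does, and
it is unchanged otherwise.

(b) Let $B\in M_{cc}(C\cdot\theta)$ be the multiset that comes from $K$. It
suffices to show that $B$ exceeds every $A\in M_{cc}(D\cdot\rho)$.
By~\eqref{eq:shape}, at most one element of $A$ represents $v$, and the others
represent smaller terms. If $K$ has a side above $v$, then one element of $B$
exceeds all elements of $A$. Otherwise $B$ has two elements that represent $v$,
one of which is $v\cdot\id$. That one is at least as great as the element of $A$
representing $v$, if there is one. The other exceeds all remaining elements
of $A$.
\qed
\end{proof}

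\section{Model construction}\label{sec:model}

In each clause a selection function marks a set of literals, which contains a
negative literal or contains all maximal literals. In the rules below,
underlined literals must be selected, and two premises are renamed apart.
\begin{align*}
&\text{Superposition}&&
\frac{\underline{l\eq r}\vee D\qquad\underline{s[u]\deq t}\vee C}
     {(s[r]\deq t\vee C\vee D)\sigma}&&
\begin{array}{l}
\sigma=\mgu(l,u),\\ l\sigma\npreceq r\sigma,\ s\sigma\npreceq t\sigma,\\
u\text{ not a variable}
\end{array}\\[1ex]
&\text{Eq.\ Resolution}&&
\frac{\underline{s\neqq t}\vee C}{C\sigma}&&
\begin{array}{l}\sigma=\mgu(s,t)\end{array}\\[1ex]
&\text{Eq.\ Factoring}&&
\frac{\underline{s\eq t}\vee s'\eq t'\vee C}
     {(s\eq t\vee t\neqq t'\vee C)\sigma}&&
\begin{array}{l}
\sigma=\mgu(s,s'),\\ s\sigma\npreceq t\sigma,\ t\sigma\nprec t'\sigma
\end{array}
\end{align*}
The side conditions of factoring are those used in the proof in~\cite{DK21};
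see Section~\ref{sec:red}. For superposition, \cite{DK21} asks only that $s$ is
not a variable. Our condition admits fewer inferences, so the theorem below
covers that version too.

\subsubsection{Closure redundancy.}
The following notions are from~\cite{DK21}. A clause $C$ is \emph{redundant} in
$N$ if each closure $C\cdot\theta$ is entailed by the members of $\GClos(N)$ that
are $\prec_{cc}$-below it. An inference from $C_1,\dots,C_n$ to $C_0$ is
\emph{redundant} in $N$ if, for each $\theta$ grounding all these clauses,
$C_0\theta$ is entailed by the members of $\GClos(N)$ that are
$\prec_{cc}$-below the greatest of $C_1\cdot\theta,\dots,C_n\cdot\theta$. The
set $N$ is \emph{saturated up to closure redundancy} if every inference from
non-redundant clauses of $N$ is redundant in $N$.

\begin{theorem}[Duarte and Korovin]\label{th:main}
If $N$ is saturated up to closure redundancy and $\bot\notin N$, then $N$ is
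satisfiable.
\end{theorem}

\begin{proof}
For each $C\cdot\theta\in\GClos(N)$ fix a selected literal of $C$, called the
\emph{pivot}, as follows. If a negative literal is selected, take one.
Otherwise take a literal whose instance is maximal in $C\theta$. This literal is
maximal in $C$, since substitutions preserve $\succ$, and so it is selected.
Thus a positive pivot always has a maximal instance.

\smallskip
\noindent\emph{The algebra.}
A function $h\colon\T\to\T$ defines an algebra on $\T$, in which the symbol $f$
maps $(a_1,\dots,a_n)$ to $h(f(a_1,\dots,a_n))$. Ground terms have the values
\begin{equation}\label{eq:val}
\val{f(t_1,\dots,t_n)}=h\bigl(f(\val{t_1},\dots,\val{t_n})\bigr),
\end{equation}
and a ground equation $s\eq t$ is true when $\val s=\val t$. Our $h$ will
satisfy $h(v)\preceq v$. By structural induction, $\val t\preceq t$, and
$\val t$ depends only on the values of $h$ at terms $\preceq t$. We may therefore
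define $h(v)$ by well-founded recursion, using the values of all terms below $v$.

Call $C\cdot\theta\in\GClos(N)$ a \emph{candidate for $v$} if
\begin{enumerate}[(i)]
\item $C$ is not redundant in $N$;
\item $C\theta=(v\eq w\vee E)$, where $v\eq w$ is the instance of the pivot and
$v\succ w$;
\item the clause obtained from $E$ by replacing each side equal to $v$ with $w$
is false.
\end{enumerate}
By~\eqref{eq:shape}, the clause in (iii) contains only terms below $v$, so its
truth value is already determined. If $v$ has no candidate, put $h(v)=v$.
Otherwise choose a $\preceq_{cc}$-least candidate $\delta_v$, write the clause
it represents as $v\eq w_v\vee E_v$ according to (ii), and put
$h(v)=\val{w_v}$. Then $h(v)\preceq w_v\prec v$, as required.

\begin{lemma}\label{lem:eval}
If no subterm of $t\in\T$ has a candidate, then $\val t=t$. Otherwise $t$ has a
subterm $v$ with a candidate such that $v\eq w_v$ is true and $E_v$ is false.
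\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:val} by structural induction. For the
second, let $v$ be an innermost subterm with a candidate. By the first claim its
arguments are their own values, so $\val v=h(v)=\val{w_v}$. Replacing $v$ with
$w_v$ therefore preserves truth values, and $E_v$ is false by (iii).
\qed
\end{proof}

We show that every member of $\GClos(N)$ is true. This suffices, because the
values of ground terms form a subalgebra, which is then a model of $N$.

Suppose instead that $\gamma=C\cdot\theta$ is a least false member of
$\GClos(N)$. All smaller members are true, so $C$ is not redundant. Saturation
then gives:
\begin{itemize}
\item[($*$)] If an inference has the single premise $C$, or the premises $D$ and
$C$ with $D\in N$ non-redundant and $D\cdot\theta\preceq_{cc}\gamma$, then the
$\theta$-instance of its conclusion is true.
\end{itemize}
Write $C=(s\deq t\vee C')$, where $s\deq t$ is the pivot and
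$s\theta\succeq t\theta$. Each case below yields an inference that
contradicts~($*$). Its unifier $\sigma$ satisfies $\sigma\theta=\theta$, so its
ordering conditions can be checked on $\theta$-instances. For example,
$s\theta\succ t\theta$ implies $s\sigma\npreceq t\sigma$.

\medskip
\noindent\textbf{Case 1.} $s\theta=t\theta$.

The instance of the pivot is false, so the pivot is negative. Equality
resolution applies, and its conclusion has the false instance $C'\theta$.

\medskip
\noindent\textbf{Case 2.} $s\theta\succ t\theta$, the pivot is positive, and
$C'=(s'\eq t'\vee C'')$ with $s'\theta=s\theta$ and
$\val{t'\theta}=\val{t\theta}$.

By~\eqref{eq:shape} we have $t'\theta\preceq t\theta$. Equality factoring
applies, and its conclusion has the false instance
$s\theta\eq t\theta\vee t\theta\neqq t'\theta\vee C''\theta$.

\medskip
\noindent\textbf{Case 3.} $s\theta\succ t\theta$, and Case 2 does not hold.

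We claim that some subterm $v$ of $s\theta$ has a candidate, and that
$\delta_v\preceq_{cc}\gamma$ for every such $v$.
\begin{itemize}
\item If the pivot is negative, then
$\val{s\theta}=\val{t\theta}\preceq t\theta\prec s\theta$. So $v$ exists by
Lemma~\ref{lem:eval}, and the inequality follows from Lemma~\ref{lem:ord}(b).
\item If the pivot is positive, then $\gamma$ is itself a candidate for
$s\theta$. Indeed, $C'\theta$ is false, and by~\eqref{eq:shape} the replacement
in (iii) only turns literals $s\theta\eq t'\theta$ into $t\theta\eq t'\theta$.
These are false because Case 2 does not hold. The inequality follows from the
choice of $\delta_v$ if $v=s\theta$, and from Lemma~\ref{lem:ord}(b) otherwise.
\end{itemize}

Now take the subterm $v$ of $s\theta$ given by Lemma~\ref{lem:eval}, and fix an
occurrence of it. Suppose this occurrence lies at or below the position of a
variable $x$ of $s$. Replace it with $w_v$ inside $x\theta$, and call the new
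substitution $\theta'$. Then $\val{x\theta'}=\val{x\theta}$, so $C\cdot\theta'$
is false. It is also smaller than $\gamma$ by Lemma~\ref{lem:ord}(a), which is
impossible.

Hence $s=s[u]$, where $u$ is not a variable and $u\theta=v$. After renaming apart
and extending $\theta$, write $\delta_v=(l\eq r\vee D')\cdot\theta$, where
$l\eq r$ is the pivot, $l\theta=v$, $r\theta=w_v$ and $D'\theta=E_v$. The clause
$l\eq r\vee D'$ is non-redundant by (i), and it superposes into $C$ at $u$. The
conclusion has the instance
\[
s\theta[w_v]\deq t\theta\ \vee\ C'\theta\ \vee\ E_v .
\]
This is false, because $\val{w_v}=\val v$ and both $C\theta$ and $E_v$ are false.
Since $\delta_v\preceq_{cc}\gamma$, this contradicts~($*$).
\qed
\end{proof}

\noindent\emph{Remark.}
The terms that have candidates may overlap. For $N=\{a\eq b,\ f(a)\eq b\}$ with
$a\succ b$, both $a$ and $f(a)$ have one. No conflict arises, since
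$\val{f(a)}=h(f(b))$ and $h(f(a))$ is never consulted. This is why the
definition needs no irreducibility condition. Condition (iii) is the counterpart
of the classical requirement that the rest of a productive clause stays
false~\cite{BG94}. We cannot simplify it by demanding, as in~\cite{HKV25}, that
$v$ exceed every term of $E$. With $a\succ b\succ c$ and maximal literals
selected, the saturated set $\{a\eq b\vee a\eq c,\ a\eq b\vee b\neqq c\}$ would
then have no candidate, and its first clause would be false.

\section{Redundancies}\label{sec:red}

\subsection*{Other orderings}

The definition of $\succ_{cc}$ entered the proof only through totality,
well-foundedness and Lemma~\ref{lem:ord}. The same proof therefore gives the
following.

\begin{corollary}\label{cor:gen}
Theorem~\ref{th:main} remains true if redundancy is defined by any total preorder
on clause closures whose strict part is well-founded and satisfies (a) and (b)
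of Lemma~\ref{lem:ord}.
\end{corollary}

Standard redundancy is an example. It compares closures by the multisets of
ground literals they represent. In (a) some literal decreases and none
increases, and in (b) the literal $K$ exceeds the maximal literal of $D\rho$.

We never needed a conclusion to be smaller than a premise, because the
definition of a redundant inference already bounds the closures that entail the
conclusion. Such a comparison is useful for a separate purpose, noted
in~\cite{DK21}: it shows that a prover can make an inference redundant by adding
its conclusion. That is not part of Theorem~\ref{th:main}, and
Corollary~\ref{cor:gen} makes no claim about it.

\subsection*{Equality factoring}

The factoring rule displayed in~\cite{DK21} has the condition
$t\sigma\npreceq t'\sigma$ and underlines both equations. The proof there applies
it with equal right-hand sides (Subcase~5.1) and with a non-maximal second
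equation (Subcase~5.3), and we have followed the proof. Both restrictions must be
misprints, since either would make the theorem false.

\begin{example}
Let $a\succ b\succ c$ and select exactly the maximal literals. Consider the
following unsatisfiable sets, which are of the kind commonly used to motivate
factoring (cf.~\cite{BG94,NR01}):
\[
\{a\eq b\vee a\eq b,\ \ a\neqq b\vee a\neqq b\},\qquad
\{b\eq c,\ \ a\eq b\vee a\eq c,\ \ a\neqq b\vee a\neqq c\}.
\]
In both sets equality resolution does not apply, and every superposition yields
a tautology. The condition $t\sigma\npreceq t'\sigma$ would forbid factoring in
the first set. Requiring both equations to be selected would forbid it in the
second. The set in question would then be saturated.
\end{example}

\section{Conclusion and future work}\label{sec:concl}

We proved superposition complete under closure redundancy by evaluating ground
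terms in a recursively defined algebra. Lemma~\ref{lem:eval} takes the place of
the convergence and preservation lemmas of the usual construction, and the
distinction between unit and non-unit clauses plays no role in the argument. To
obtain the theorem for a new total well-founded ordering on closures, it is
enough to check the two properties in Lemma~\ref{lem:ord}. It would be
interesting to know whether the same algebra also shortens proofs in which the
ordering depends on the model, such as that of~\cite{W24}.

\end{document}
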